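\documentclass{amsart}
\usepackage{amssymb}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\crs}{\operatorname{cr}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\title[Winding numbers and the strands algebra]{Winding numbers in symmetric products and the bordered Heegaard-Floer algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Auroux's theorem that the algebra $\A(F,k)$ of bordered Heegaard-Floer homology is the endomorphism algebra of a collection of product Lagrangians in the partially wrapped Fukaya category of $\Sym^k(F)$. Two winding number computations show that the Maslov index of a holomorphic polygon equals both its intersection number with the diagonal and the number of strand crossings lost between its inputs and its output. The differential, the product and the vanishing of the higher products then follow from the Riemann mapping theorem and positivity of intersections.
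\end{abstract}

\maketitle

\section{Introduction}

In the bordered Heegaard-Floer homology of Lipshitz, Ozsv\'ath and Thurston \cite{LOT}, a parametrized surface $F$ is represented by differential algebras $\A(F,k)$, defined combinatorially by means of strand diagrams. Auroux \cite{Au} found that these algebras arise from Lagrangian Floer theory in the symmetric products of $F$. The purpose of this paper is to give a more direct proof of his result.

\subsection{The strands algebra and symmetric products}

Let $F$ be a compact oriented surface of genus $g$ with one boundary component, and let $z\in\partial F$. Choose disjoint properly embedded arcs $\alpha_1,\dots,\alpha_{2g}$ which avoid $z$ and cut $F$ into a disc. Their end points form a pointed matched circle, which determines $\A(F,k)$ for $1\le k\le 2g$. Each $k$-element subset $s\subseteq\{1,\dots,2g\}$ gives an object $D_s=\prod_{i\in s}\alpha_i$ of the Fukaya category $\F_z$ of $\Sym^k(F)$, partially wrapped relative to $\{z\}\times\Sym^{k-1}(F)$. Coefficients are in $\Z_2$ throughout.

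\begin{thm}[Auroux {\cite[Theorem 1.2 and \S4.4]{Au}}]\label{thm:main}
For every pointed matched circle there is a quasi-isomorphism of $A_\infty$-algebras, compatible with the decomposition by $s$ and $t$,
\[
\bigoplus_{s,t}\hom_{\F_z}(D_s,D_t)\simeq\A(F,k).
\]
\end{thm}

The proof in \cite{Au}, outlined again in \cite{AuICM}, uses the combinatorial machinery of Heegaard-Floer theory. It obtains the differential from the theorem of Sarkar and Wang on nice diagrams \cite{SW}. For the products it applies Sarkar's index formula \cite{Sa}, after computing Euler measures in a diagram redrawn with prescribed angles. Finally it enumerates the ways in which two triangles can overlap, and compares the result with the rule that forbids double crossings.

\subsection{Crossings and the diagonal}

We replace all of these steps by one identity. Write $\Delta$ for the diagonal divisor in the symmetric product, $\mu$ for the Maslov index, and $\crs(X)$ for the number of crossings of a strand diagram $X$.

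\begin{thm}\label{thm:index}
Let $u$ be a holomorphic polygon with boundary on wrapped copies of the $D_s$, as in \S\ref{ss:floer}. Then $u$ lifts to the cut-open surface of \S\ref{ss:cut}. For any lift, the inputs and the output of $u$ become strand diagrams $X_1,\dots,X_\ell$ and $Y$, and
\begin{equation}\label{eq:index}
\mu(u)=u\cdot\Delta=\crs(X_1)+\dots+\crs(X_\ell)-\crs(Y).
\end{equation}
\end{thm}

After cutting, all the arcs are graphs of functions in the plane. The first equality holds because a tangent line to a graph is never vertical. The second holds because the vector from a point of a graph to a point of a higher graph never points straight down.

Since $u\cdot\Delta\ge0$, the higher products vanish. The product counts triangles with $\mu=0$, and the differential counts strips with $\mu=1$. By \eqref{eq:index} these conditions say that crossing numbers add, respectively drop by one, which is how the operations of $\A(F,k)$ are defined. There is thus no need to decide which rectangles are empty or which triangles overlap.

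Several ingredients have precedents. Formulas relating $\mu(u)$ to $u\cdot\Delta$ are due to Rasmussen \cite{Ra} and Sarkar \cite{Sa}, and Auroux deduces the first equality in \eqref{eq:index} from the latter. The half-plane picture and the dictionary between intersection points and strands are also his \cite[\S\S4.3--4.4]{Au}, as is the use of a rotation number to test whether two triangles meet the diagonal. Our second computation extends that test to all polygons at once, and resembles the writhe computations of Hutchings \cite{Hu}. Our first computation uses gradings by line fields; see \cite{Se}, and \cite{LP} for symmetric products. The closest later work is that of Ozsv\'ath and Szab\'o on the pong algebra \cite{OSpong}, where Maslov indices are identified with differences of crossing numbers through a combinatorial study of domains. Strand diagrams play a similar role in \cite{ADLSZ}. A different approach to these Fukaya categories, by gluing, is developed in \cite{SZ}.

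\begin{remark*}
We take the construction of $\F_z$ in \cite{Au} as its definition, and use none of the computations of that paper. Beyond the basic formalism of Floer theory, we quote only two standard facts about linear Cauchy-Riemann operators, stated in \S\ref{ss:proofindex} and \S\ref{ss:reg}. The generation theorem of \cite{Au} and its statements about $\widehat{CFA}$ are not treated here.
\end{remark*}

\section{The algebra $\A(F,k)$ and the category $\F_z$}

\subsection{The algebra $\A(F,k)$}\label{ss:algebra}

We recall the definitions of \cite[\S3]{LOT}. Number the end points of the arcs $1,\dots,4g$ along $\partial F$, starting from $z$, and say that $a$ has \emph{label} $i$ if it is an end point of $\alpha_i$.

A \emph{strand diagram} is a set of $k$ strands $a\to b$, where $1\le a\le b\le4g$, with distinct sources and distinct targets. A \emph{crossing} is a pair of strands $a\to b$, $a'\to b'$ with $a<a'$ and $b'<b$. To \emph{resolve} it is to replace these strands by $a\to b'$, $a'\to b$. Strand diagrams form a basis of a differential algebra $\A(4g,k)$, with the following operations.
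\begin{itemize}
\item $\partial X$ is the sum of those diagrams $Y$, obtained by resolving one crossing of $X$, for which $\crs(Y)=\crs(X)-1$.
\item $X_1X_2$ is the concatenation $Y$ of $X_1$ and $X_2$, provided that the targets of $X_1$ are the sources of $X_2$ and $\crs(Y)=\crs(X_1)+\crs(X_2)$. Otherwise it is zero.
\end{itemize}

A \emph{generator} $\bx$ from $s$ to $t$ is a set of $k$ items. Each item is either a strand $a\to b$ with $a<b$, or a \emph{dotted pair}, which has a single label $i$ serving as both source and target label. The source labels must be the elements of $s$, and the target labels those of $t$. A \emph{lift} of $\bx$ is a strand diagram obtained by replacing each dotted pair by one of the two horizontal strands $a\to a$ with its label. Let $\Phi(\bx)$ be the sum of the lifts of $\bx$. These sums are linearly independent, and $\A(F,k)$ is the differential subalgebra of $\A(4g,k)$ that they span.

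\subsection{Partially wrapped Floer theory}\label{ss:floer}

We recall what we need from \cite[\S4.2 and Appendix A]{Au}. Complete $F$ to a Riemann surface $\hat F$ with a cylindrical end, extend the arcs to infinity, and put $M=\Sym^k(\hat F)$. For $\tau\ge0$, let $\alpha_i^\tau$ be the result of wrapping $\alpha_i$ for time $\tau$; the Hamiltonians are recalled in Appendix~\ref{app}. The symplectic data on $M$ are chosen so that $D_s^\tau=\prod_{i\in s}\alpha_i^\tau$ is exact Lagrangian and is the wrapped image of $D_s$. It is disjoint from $\Delta$. We use the product complex structure on $M$; see \S\ref{ss:reg} for its perturbations.

Fix a large integer $m$. Let $L_j=D_{s_j}^{\tau_j}$ for $0\le j\le\ell$, where $\ell\ge1$ and $\tau_{j-1}-\tau_j\ge m$. A \emph{polygon} is a holomorphic map $u$ to $M$ from the closed disc $\DD$ with $\ell+1$ boundary punctures. Its sides map to $L_0,\dots,L_\ell$ in counterclockwise order, and at the punctures it converges to \emph{inputs} $\bx_j\in L_{j-1}\cap L_j$ and an \emph{output} $\by\in L_0\cap L_\ell$. We call it a \emph{strip} if $\ell=1$ and a \emph{triangle} if $\ell=2$. The index $\mu(u)$ is that of the linearized operator on the fixed domain.

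The morphism spaces of $\F_z$ are the telescopes
\[
\hom_{\F_z}(D_s,D_t)=\bigoplus_{n\ge m}CF(D_s^n,D_t)[Q],\qquad Q^2=0.
\]
Their operations are assembled from maps indexed by subsets $I\subseteq\{1,\dots,\ell\}$,
\[
m_\ell^I:\bigotimes_{j=1}^\ell CF(D_{s_{j-1}}^{n_j},D_{s_j})\longrightarrow CF(D_{s_0}^{n_1+\dots+n_\ell+|I|},D_{s_\ell}).
\]
As in \cite[\S3.8]{AS}, on inputs which carry a factor $Q$ exactly at the places in $I$, the operation $m_\ell$ is
\begin{equation}\label{eq:telescope}
m_\ell^I+Q\sum_{j\in I}m_\ell^{I\setminus\{j\}},
\end{equation}
except that $m_1(Q\bx)$ has the additional term $\bx$.

The map $m_\ell^I$ counts \emph{cascades} of total index $2-\ell-|I|$. A cascade is a planar tree of polygons, none of which is a constant strip. The polygons are taken at varying times, and adjacent corners are matched by following an intersection point as the times change. The precise rules matter to us only in three cases.
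\begin{itemize}
\item $m_1^\emptyset$ is the Floer differential.
\item For $m_1^{\{1\}}$ the empty cascade is allowed. It takes an intersection point at time $n$ to the corresponding point at time $n+1$.
\item For $m_2^\emptyset$ the cascades with one polygon are the triangles with times $(n_1+n_2,n_2,0)$.
\end{itemize}

\subsection{Cutting the surface open}\label{ss:cut}

All the wrapped arcs lie in the union of the cylindrical end and $2g$ thin bands. Removing the ray through $z$ and cutting each band across its middle, we obtain a comb
\[
P=\{x>1\}\ \cup\ \bigcup_{a=1}^{4g}\,[0,1]\times(a-\tfrac13,a+\tfrac13)\ \subset\R^2.
\]
The next lemma says that in $P$ the wrapped arcs behave like the rays $y=a+\tau x$. It restates the picture in \cite[Figure 4]{Au}, and we check it from the Hamiltonians in Appendix~\ref{app}.

\begin{lem}\label{l:comb}
There is an orientation-preserving immersion $\psi:P\to\hat F$ with the following properties.
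\begin{enumerate}
\item If $a\ne a'$ both have label $i$, then $\psi$ glues their teeth smoothly along $x=0$ by the half-turn $(x,y)\mapsto(-x,a+a'-y)$. It maps $(0,a)$ and $(0,a')$ to a point $q_i$. It makes no other identifications.
\item The complement $E$ of $\psi(P\cap\{x>0\})\cup\{q_1,\dots,q_{2g}\}$ in $\hat F$ is connected and unbounded.
\item The arc $\alpha_i^\tau$ is the image of the two graphs $y=f_a^\tau(x)$, $x\ge0$, for which $a$ has label $i$. The functions $f_a^\tau$ are smooth, $f_a^\tau(0)=a$, and $f_1^\tau<\dots<f_{4g}^\tau$.
\item Let $\tau-\tau'\ge m$. If $a>b$, then $f_a^\tau-f_b^{\tau'}$ is positive. If $a\le b$, it has exactly one zero, where its derivative is positive.
\end{enumerate}
\end{lem}

We identify the point where $f_a^\tau$ meets $f_b^{\tau'}$ with the strand $a\to b$. The two horizontal strands with label $i$ both map to $q_i$, which we identify with the dotted pair. Thus \emph{the points of $D_s^\tau\cap D_t^{\tau'}$ are the generators from $s$ to $t$, and the lifts of a generator are the ways of lifting its $k$ points to $P$}. This identification does not change as the times vary.

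We give $P$ the complex structure pulled back by $\psi$. The coordinate $w=x+\sqrt{-1}\,y$ need not be holomorphic, but it preserves orientation.

\section{Holomorphic polygons and crossings}

\subsection{Lifting polygons}\label{ss:lift}

A polygon $u$ determines a $k$-fold branched cover $\pi:S\to\DD$ and a holomorphic map $v:S\to\hat F$ with $u(\zeta)=v(\pi^{-1}(\zeta))$; see \cite[Lemma 3.6]{OS}. Since the $L_j$ avoid $\Delta$, the map $u$ meets $\Delta$ at finitely many interior points, and $\pi$ is unbranched elsewhere. We fill in the punctures of $S$ and call them \emph{corners}. Then $S$ is compact and $v$ is continuous.

\begin{lem}\label{l:lift}
There is a continuous map $\tilde v:S\to P$ with $v=\psi\circ\tilde v$. It is unique on each component of $S$, except that there are two choices on a component where $v$ is constant and equal to some $q_i$.
\end{lem}

\begin{proof}
Constant components lie on the arcs, so the claim is clear for them. On any other component, the number of preimages of a point is locally constant away from the arcs. The set $E$ avoids the arcs and is connected and unbounded, so this number is zero on $E$. The image of the interior is open, so it also misses the points $q_i$, which lie in the closure of $E$. Hence the interior lifts uniquely to $P\cap\{x>0\}$. The lift extends continuously to the boundary: near a boundary point mapped to $q_i$, the interior of a small half-disc is connected, and so stays on one side of the cut.
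\end{proof}

We call $\tilde v$ a \emph{lift} of $u$. It maps each side of $S$ to a single graph, and at the corners it determines lifts $X_1,\dots,X_\ell,Y$ of $\bx_1,\dots,\bx_\ell,\by$.

\subsection{Proof of Theorem \ref{thm:index}}\label{ss:proofindex}

We use the standard description of the index (\cite[Proposition 11.13]{Se}; see also \cite[\S\S1--2]{AuB}). Follow $TL_0,\dots,TL_\ell$ around the boundary of $u$. At the $j$-th input insert the canonical short path from $TL_{j-1}$ to $TL_j$, and at the output insert the reverse of the short path from $TL_0$ to $TL_\ell$. Then $\mu(u)$ is the Maslov index of the resulting loop $\Lambda$ of Lagrangian subspaces in $u^*TM$. For products of lines, the short path turns each line clockwise by less than a half-turn.

\medskip\noindent
{\bf Step 1: $\mu(u)=u\cdot\Delta$.}
The vertical direction is invariant under half-turns, so it defines a line field on $\Omega=\psi(P)$. Choose a smooth nowhere vanishing quadratic differential $\theta$ on $\Omega$ which is real and negative on vertical vectors. The product of $k$ copies of $\theta$ descends to a nowhere vanishing section $\Theta$ of $K_M^{\otimes2}$ over $\Sym^k(\Omega)\setminus\Delta$. Let $z_1,\dots,z_r$ be the values of a local holomorphic coordinate at $r$ colliding points, and let $\sigma_1,\dots,\sigma_r$ be their elementary symmetric functions. The Vandermonde determinant gives
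\[
(dz_1\wedge\dots\wedge dz_r)^2=\frac{(d\sigma_1\wedge\dots\wedge d\sigma_r)^2}{\prod_{p<q}(z_p-z_q)^2}.
\]
The denominator is the local equation of the diagonal, so $\Theta$ has a simple pole along $\Delta$.

By Lemma~\ref{l:lift}, $u$ lies in $\Sym^k(\Omega)$. If $\Theta_0$ trivializes $u^*K_M^{\otimes2}$, then $\mu(u)$ is the winding number of the phase of $\Theta_0$ on $\Lambda$. The function $\Theta/\Theta_0$ winds $-u\cdot\Delta$ times along the boundary. It therefore suffices to show that the phase of $\Theta$ does not wind on $\Lambda$.

Every subspace in the loop $\Lambda$ is a product of $k$ non-vertical lines. Along the sides this holds because the arcs are graphs. At the corners it holds because, by Lemma~\ref{l:comb}(4), each short path turns a line clockwise from a larger slope to a smaller one. On a non-vertical line $\theta$ has an argument in $(-\pi,\pi)$. The sum of these $k$ arguments is a continuous real-valued argument for $\Theta$ on $\Lambda$, as required.

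\medskip\noindent
{\bf Step 2: $u\cdot\Delta=\sum\crs(X_j)-\crs(Y)$.}
Let $w_1,\dots,w_k$ be the $w$-coordinates of the points $\tilde v(\pi^{-1}(\zeta))$, and consider the discriminant
\[
\delta(\zeta)=\prod_{p<q}(w_p-w_q)^2.
\]
Over the interior of $\DD$ only a constant sheet can be at $q_i$, and there is at most one such sheet because $u(\partial\DD)$ avoids $\Delta$. So $\delta$ vanishes exactly where $u$ meets $\Delta$. Its winding number around a zero is the local intersection number, because an orientation-preserving change of coordinate does not affect how nearby points wind around each other. Hence $u\cdot\Delta$ is the winding number of $\delta$ along $\partial\DD$.

On the side $L_j$ the $k$ points lie on $k$ disjoint graphs. Number them from the lowest graph to the highest. For $p<q$, the vector $w_q-w_p$ never points straight down, so it has a continuous argument in $(-\frac\pi2,\frac{3\pi}2)$. With this choice,
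\[
A_j=2\sum_{p<q}\arg(w_q-w_p)
\]
is a continuous argument of $\delta$ along that side.

Consider a puncture between $L_i$ and $L_j$, where $i<j$, with strand diagram $X$. We claim that
\begin{equation}\label{eq:jump}
A_i-A_j=2\pi\crs(X)
\end{equation}
at this puncture. Take two points $w=(a\to b)$ and $w'=(a'\to b')$ of $X$, with $a<a'$. They contribute $2\arg(w'-w)$ to $A_i$. If $b<b'$, they contribute the same amount to $A_j$. If $b'<b$, they contribute $2\arg(w-w')$ to $A_j$. In that case, at the abscissa of $w'$ we have
\[
f_a^{\tau_i}<f_{a'}^{\tau_i}=f_{b'}^{\tau_j}<f_b^{\tau_j},
\]
so $w$ lies to the right of $w'$ by Lemma~\ref{l:comb}(4). Then $\arg(w-w')\in(-\frac\pi2,\frac\pi2)$, and $\arg(w'-w)=\arg(w-w')+\pi$. This proves \eqref{eq:jump}.

Adding up the variations of the $A_j$ along the sides now gives
\begin{align*}
2\pi\,u\cdot\Delta&=\sum_{j=1}^\ell(A_{j-1}-A_j)(X_j)-(A_0-A_\ell)(Y)\\
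&=2\pi\Bigl(\sum_{j=1}^\ell\crs(X_j)-\crs(Y)\Bigr).
\end{align*}
This completes the proof of Theorem~\ref{thm:index}.\qed

\section{The Floer operations and the algebra $\A(F,k)$}

\subsection{Strips and triangles}

By positivity of intersections, Theorem~\ref{thm:index} has three consequences.
\begin{itemize}
\item Every polygon has $\mu(u)\ge0$.
\item If $\mu(u)=0$, then $u$ misses $\Delta$, so $S$ consists of $k$ copies of $\DD$.
\item If $\mu(u)=1$, then $u$ meets $\Delta$ once, transversely and at a smooth point. So $\pi$ has one simple branch point, and $S$ consists of a disc covering $\DD$ twice and $k-2$ copies of $\DD$.
\end{itemize}

Suppose that a component $S_0$ of $S$ is a disc. Let $\gamma$ be the loop in $P$ which runs directly from each corner of $S_0$ to the next, along the graph that carries the side between them. Since a graph is an interval, $\tilde v|_{\partial S_0}$ is homotopic to $\gamma$ within these graphs. A point off these graphs is therefore covered as many times as $\gamma$ winds around it. With the open mapping theorem, this gives:
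\begin{enumerate}
\item[(a)] If $\gamma$ is constant, then so is $\tilde v|_{S_0}$.
\item[(b)] If $\gamma$ bounds a Jordan domain $R$ disjoint from these graphs, then $\gamma$ runs counterclockwise and $\tilde v|_{S_0}$ is a conformal map onto $\overline R$.
\end{enumerate}
Any Jordan domain with boundary in $P$ lies in $P$, because $\R^2\setminus P$ is connected and unbounded. So the Riemann mapping theorem provides the maps in (b).

Two graphs meet at most once. By (a), a disc with two corners is thus constant. In particular,
\begin{equation}\label{eq:strips}
\mu(u)\ge1\quad\text{for every nonconstant strip }u.
\end{equation}

\begin{figure}[t]
\begin{tikzpicture}[scale=0.72,font=\small]
\begin{scope}
\fill[black!12] (1,3)--(2,3)--(3,4)--(2,4)--cycle;
\draw[black!45] (0,0.5)--(0,4.7);
\draw (0,1)--(3.6,4.6) (0,2)--(2.6,4.6) (0,3)--(3.6,3) (0,4)--(3.6,4);
\node[left] at (0,1) {$a$}; \node[left] at (0,2) {$a'$};
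\node[left] at (0,3) {$b'$}; \node[left] at (0,4) {$b$};
\fill (1,3) circle (3pt); \fill (3,4) circle (3pt);
\draw[fill=white] (2,3) circle (3pt); \draw[fill=white] (2,4) circle (3pt);
\end{scope}
\begin{scope}[xshift=5.8cm]
\fill[black!12] (0.7,1.7)--(2.3,1.7)--(1.5,2.5)--cycle;
\draw[black!45] (0,0.5)--(0,4.7);
\draw (0,1)--(3.2,4.2) (0,1.7)--(3.2,1.7) (0,4)--(3.2,0.8);
\node[left] at (0,1) {$a$}; \node[left] at (0,1.7) {$b$}; \node[left] at (0,4) {$c$};
\fill (0.7,1.7) circle (3pt); \fill (2.3,1.7) circle (3pt);
\draw[fill=white] (1.5,2.5) circle (3pt);
\end{scope}
\begin{scope}[xshift=11.2cm]
\fill[black!12] (0.7,3.3)--(2.3,3.3)--(1.5,2.5)--cycle;
\draw[black!45] (0,0.5)--(0,4.7);
\draw (0,1)--(3.2,4.2) (0,3.3)--(3.2,3.3) (0,4)--(3.2,0.8);
\node[left] at (0,1) {$a$}; \node[left] at (0,3.3) {$b$}; \node[left] at (0,4) {$c$};
\fill (0.7,3.3) circle (3pt); \fill (2.3,3.3) circle (3pt);
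\draw[fill=white] (1.5,2.5) circle (3pt);
\end{scope}
\end{tikzpicture}
\caption{A quadrilateral and the two kinds of triangle, drawn with straight graphs. Inputs are black and outputs are white.}\label{fig:shapes}
\end{figure}

Let $d\bx$ be the sum of the outputs of the strips of index one with input $\bx$, taken up to translation. Let $\bx_1\cdot\bx_2$ be the sum of the outputs of the triangles of index zero with inputs $\bx_1,\bx_2$. The times are fixed but arbitrary, subject to the condition of \S\ref{ss:floer}.

\begin{prop}\label{prop:diff}
$\Phi(d\bx)=\partial\,\Phi(\bx)$.
\end{prop}

\begin{proof}
Consider a lifted strip of index one, with input $X$ and output $Y$. It consists of a disc $S_0$ with four corners and $k-2$ constant components. The sides of $S_0$ lie alternately on two graphs $f_a^{\tau_0}<f_{a'}^{\tau_0}$ and on two graphs $f_{b'}^{\tau_1}<f_b^{\tau_1}$. All four intersections exist, so $a<a'\le b'<b$. The loop $\gamma$ bounds the quadrilateral
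\[
R=\bigl\{\max(f_a^{\tau_0},f_{b'}^{\tau_1})<y<\min(f_{a'}^{\tau_0},f_b^{\tau_1})\bigr\}
\]
of Figure~\ref{fig:shapes}, and (b) applies. Counterclockwise from the left, the corners of $R$ are $a'\to b'$, $a\to b'$, $a\to b$, $a'\to b$. The boundary passes from time $\tau_0$ to time $\tau_1$ at the first and third of these, which are therefore the inputs. Thus $Y$ is obtained by resolving a crossing of $X$.

Conversely, each crossing in a lift $X$ of $\bx$ comes from exactly one lifted strip of this form, up to translation. The argument is the familiar one \cite{OS,Ra}. The quadrilateral $R$ is conformally a Euclidean rectangle. The covering involution must exchange opposite corners, so it is the half-turn of that rectangle, and the quotient by the half-turn is a strip. By Theorem~\ref{thm:index}, the resulting strip in $M$ has index one if and only if $\crs(Y)=\crs(X)-1$. So the outputs of the lifted strips of index one add up to $\partial\,\Phi(\bx)$.

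The two outputs of $R$ are not horizontal strands. Hence, by Lemma~\ref{l:lift}, the lifts of a strip of index one correspond bijectively to the lifts of its output, and the same sum equals $\Phi(d\bx)$.
\end{proof}

\begin{prop}\label{prop:prod}
$\Phi(\bx_1\cdot\bx_2)=\Phi(\bx_1)\,\Phi(\bx_2)$.
\end{prop}

\begin{proof}
A lifted triangle of index zero consists of $k$ maps from the disc with three corners. The sides of each lie on graphs $f_0=f_a^{\tau_0}$, $f_1=f_b^{\tau_1}$, $f_2=f_c^{\tau_2}$ with $a\le b\le c$. Its inputs are $a\to b$ and $b\to c$, and its output is $a\to c$. So $Y$ is the concatenation of $X_1$ and $X_2$.

Conversely, for any $a\le b\le c$ there is exactly one such map. Indeed, let $x_{ij}$ be the zero of $f_i-f_j$. If $x_{01}=x_{12}$, the three corners coincide, and the constant map is the only one by (a). Otherwise $x_{02}$ lies strictly between $x_{01}$ and $x_{12}$, and $\gamma$ bounds the region
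\[
\{f_1<y<\min(f_0,f_2)\}\quad\text{or}\quad\{\max(f_0,f_2)<y<f_1\},
\]
according as $x_{01}<x_{12}$ or $x_{12}<x_{01}$. In both cases the sides $f_0,f_1,f_2$ occur in counterclockwise order (Figure~\ref{fig:shapes}). The claim follows from (b) and the Riemann mapping theorem.

Thus each pair of lifts $X_1,X_2$ that can be concatenated comes from exactly one lifted triangle of this form. By Theorem~\ref{thm:index}, its index is zero if and only if $\crs(Y)=\crs(X_1)+\crs(X_2)$. So the outputs of the lifted triangles of index zero add up to $\Phi(\bx_1)\Phi(\bx_2)$.

A component has a horizontal output exactly when $a=b=c$, that is, when it is constant at some $q_i$. As before, lifts of a triangle then correspond bijectively to lifts of its output, and the same sum equals $\Phi(\bx_1\cdot\bx_2)$.
\end{proof}

\subsection{Regularity}\label{ss:reg}

\begin{lem}\label{l:reg}
Strips of index one and triangles of index zero are regular.
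\end{lem}

\begin{proof}
Distinct components of $S$ never collide in these cases, so the linearized operator is a direct sum over the components. A copy of $\DD$ contributes an operator of rank one, whose index is zero by Theorem~\ref{thm:index} with $k=1$. Now a Cauchy-Riemann operator on a line bundle over a disc with boundary punctures, with transverse boundary conditions at the punctures, is injective if its index is at most zero \cite[Lemma 11.5 and \S13a]{Se}. So these summands are invertible. This includes the constant triangles.

It remains to treat the strip $u_0$ in $\Sym^2(\hat F)$ given by a quadrilateral $S_0$, with covering involution $\iota$. An element of the cokernel is a holomorphic section $\eta$ of $u_0^*T^*\Sym^2(\hat F)$ which decays exponentially at the ends and is real on the tangent spaces of the Lagrangians along the boundary. Pull $\eta$ back to $\hat F^2$ along $(v,v\circ\iota):S_0\to\hat F^2$. The result has the form $(\eta_1,\eta_1\circ\iota)$, where $\eta_1$ is a holomorphic section of $v^*T^*\hat F$.

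The holomorphic 1-form $\eta_1(dv)$ on the disc $S_0$ is real along the boundary and decays exponentially at the corners. Its primitive is continuous on $S_0$ and has constant imaginary part on $\partial S_0$, so it is constant. As $v$ is nonconstant, $\eta_1=0$. Hence $\eta$ vanishes away from the branch point, and so everywhere.
\end{proof}

The definition of $\F_z$ allows a small perturbation of the product complex structure, which does not affect our counts. Indeed, as the perturbation tends to zero, polygons converge to broken polygons of the same total index. By $\mu\ge0$ and \eqref{eq:strips}, this index is nonnegative, and is positive for nonconstant strips. For the same reason the limit is unbroken for strips of index one and triangles of index zero, and Lemma~\ref{l:reg} then identifies the perturbed and unperturbed solutions. As in \cite{Au}, we may therefore compute with the product structure.

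\subsection{Proof of Theorem \ref{thm:main}}

Every polygon in a cascade has index at least zero, and by \eqref{eq:strips} every strip in it has index at least one. The cascades counted by $m_\ell^I$ have total index $2-\ell-|I|$. Hence $m_\ell^I=0$ when $\ell+|I|\ge3$, and when $\ell+|I|=2$ the cascades contain no strips. So $m_1^{\{1\}}$ counts only empty cascades, and $m_2^\emptyset$ counts single triangles. By Propositions \ref{prop:diff} and \ref{prop:prod}, $\Phi$ turns $m_1^\emptyset$ and $m_2^\emptyset$ into the differential and product of $\A(F,k)$.

Record the wrapping time $n$ as a power $T^n$ of a formal variable, so that $m_1^{\{1\}}$ is multiplication by $T$. By \eqref{eq:telescope} the operations $m_\ell$ vanish for $\ell\ge3$, and $\Phi$ gives an isomorphism of differential algebras
\[
\bigoplus_{s,t}\hom_{\F_z}(D_s,D_t)\cong\A(F,k)\otimes\mathcal K.
\]
Here $\mathcal K$ is the ideal generated by $T^m$ in $\Z_2[T,Q]/(Q^2)$, with differential $T^n\mapsto0$, $QT^n\mapsto(1+T)T^n$. Multiplication by $1+T$ on $T^m\Z_2[T]$ is injective with cokernel $\Z_2$. So the homomorphism $\mathcal K\to\Z_2$ given by $T^n\mapsto1$, $QT^n\mapsto0$ is a quasi-isomorphism. Tensoring it with $\A(F,k)$ proves the theorem.\qed

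\appendix
\section{The wrapping flow}\label{app}

We recall the Hamiltonians of \cite[\S4.2]{Au}, where $h$ and $h_1$ are called $h_\rho$ and $h'$, and then prove Lemma~\ref{l:comb}. Here primes on functions denote derivatives in $r$.

Write $\hat F$ as the union of a compact surface $U$ and an end $[1,\infty)\times S^1$, with coordinates $(r,\vartheta)$ and area form $dr\wedge d\vartheta$. Let $\hat Z$ be the ray through $z$, and put $W=\hat F\setminus(U\cup\hat Z)$. The ends of the arcs are graphs $\vartheta_1(r)<\dots<\vartheta_{4g}(r)$ in a closed sector disjoint from $\hat Z$. Each $\alpha_i$ has a marked point $q_i$ in the interior of $U$. The arc $\alpha_i^\tau$ is the image of $\alpha_i$ under the time one flow of $\tau h+\epsilon(\tau)h_1$, where the data are as follows.
\begin{itemize}
\item The function $h$ vanishes on $U\cup\hat Z$. On $W$ it is positive without critical points, and its level sets are lines asymptotic to $\hat Z$ at both ends.
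\item In the sector, $h$ is a function of $r$, with $h'>0$ for $r>1$ and $h'$ constant for large $r$. Near $r=1$ we take $h=e^{-1/(r-1)}$. This fixes the cut-off function, whose choice is left open in \cite{Au}.
\item The function $h_1$ is bounded, is constant on the level sets of $h$ in the end, and is critical at each $q_i$. Its restriction to $\alpha_i$ has a nondegenerate minimum at $q_i$ and no other critical point.
\item The function $\epsilon$ is strictly increasing, vanishes at $0$, and is bounded by a small constant.
\end{itemize}
The two flows commute, and they preserve $U$ and each level line of $h$ in $W$. In the sector they increase $\vartheta$ at the rates $h'(r)$ and $h_1'(r)>0$.

\begin{proof}[Proof of Lemma \ref{l:comb}]
Identify $W$ with $\{x>1\}$ so that the level lines of $h$ are vertical, $x=r$ in the sector, and the $a$-th end is $\{y=a\}$. Choose this identification to be smooth up to $r=1$ near the arcs. Extend it over a thin band $[-1,1]\times(-\frac13,\frac13)$ around each $\alpha_i\cap U$, in which $\alpha_i$ is the horizontal axis and $q_i$ is the origin. The two halves of the band form two teeth of $P$. This defines $\psi$ and gives (1). The complement of the bands in $U$ is a disc, and $E$ is obtained by attaching to it the ray $\hat Z$ and the halves of the cuts. This gives (2).

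In a band, the time $\epsilon$ flow of $h_1$ fixes the origin. For small $\epsilon$ it therefore takes the axis to a graph $y=x\,G(\epsilon,x)$. The initial velocity $x\,\partial_\epsilon G(0,x)$ is a positive multiple of $\partial_xh_1(x,0)$. So $\partial_\epsilon G>0$ for $\epsilon=0$, and hence for all small $\epsilon$. In $W$ the flows preserve the vertical lines, so they take the ends to graphs and keep their order. This gives (3). It also shows that, over $0\le x\le1$, the function $f_a^\tau-f_b^{\tau'}$ has the sign of $a-b$ if $a\ne b$, and is $x$ times a positive function if $a=b$.

Over $x=r>1$, the function $f_a^\tau-f_b^{\tau'}$ has the same sign and the same order of vanishing as
\[
e(r)=(\tau-\tau')\,h'(r)+\bigl(\epsilon(\tau)-\epsilon(\tau')\bigr)h_1'(r)-\bigl(\vartheta_b(r)-\vartheta_a(r)\bigr).
\]
This is positive if $a\ge b$. Suppose that $a<b$. Since $\epsilon$ is small, there is a constant $c>0$ such that the last two terms have sum at most $-c$ on $[1,2]$; in particular $e(1)<0$. Since $\vartheta_b-\vartheta_a$ is bounded, by taking $m$ large we make $e$ positive outside any given neighborhood of $r=1$. At a zero of $e$ in this neighborhood we have $(\tau-\tau')h'\ge c$, so the derivative of the first term is at least $c\,h''/h'$. This tends to infinity as $r\to1$, while the derivatives of the other terms stay bounded. For large $m$, therefore, $e'>0$ at every zero of $e$, and there is exactly one zero. This gives (4).
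\end{proof}

\end{document}
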